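\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Fl}{\operatorname{F\ell}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Res}{\operatorname*{Res}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\title[Quantum Monk's formula for smooth Schubert varieties]
{A quantum Monk's formula for a family of smooth Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In the quantum cohomology of $SL_n/B$, multiplication by a Schubert
divisor has one quantum correction for each pair of indices $i<j$.
This is the quantum Monk's formula of Fomin, Gelfand, and Postnikov
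\cite{fgp}, of which Buch \cite{buch} gave a direct proof.  In this
paper we extend the formula to targets that are not homogeneous.  We
consider the smooth Schubert varieties $X$, in arbitrary partial flag
varieties of type A, that are defined by conditions $F_g\subset V_k$
for $k\leq c$ and $V_k\subset F_h$ for $k\geq c$, where $c$ is a fixed
index.  Whenever $-K_X$ is nef, we give a closed formula for
multiplication by a divisor in the equivariant quantum cohomology of
$X$.  It again has one term for each pair $i<j$, and this term is an
explicit composition of divided differences.  If $X$ is Fano, its
coefficient is $q_iq_{i+1}\cdots q_{j-1}$.  Otherwise infinitely many
degrees can contribute, and we sum them.  The same formula holds for a
partial flag variety twisted by any sum of quotient bundles and dual
tautological subbundles that satisfies the nef condition.

Divisors separate the torus fixed points, so the formula determines the
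quantum ring of $X$.  We do not obtain a formula for every smooth
Schubert variety.  However, two examples at the end of the paper show
that neither the nef condition nor the restriction on the defining
conditions can be dropped from a formula of this shape.

For homogeneous targets the quantum Monk's formula has been extended to
partial flag varieties \cite{cf}, to all $G/P$ \cite{fw}, to
equivariant cohomology \cite{mihalcea}, and to Chevalley and Pieri
formulas in quantum $K$-theory \cite{lns, fglx, nns}.  Much less is
known for other Schubert varieties.  Odd symplectic Grassmannians were
treated in \cite{pech, ms}.  The closest result to ours is the
Monk--Chevalley formula of Li, Song, Xiong, and Yang \cite{lsxy} for
the smooth Schubert divisor $\{F_1\subset V_{n-1}\}$ in $SL_n/B$.  Chen
and Kalashnikov \cite{ck}, building on the work of Gu and Kalashnikov
on rim hook rules for quiver flag varieties \cite{gk}, recently gave a
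presentation of the quantum ring when $X$ is Fano and only one of the
two kinds of conditions is imposed.  Our formula applies to all of
these type A varieties.  It also allows both kinds of conditions, and
quantum parameters of degree zero.

The proof combines Givental's recursion \cite{givental} with the
$J$-function of a flag variety found by Bertram, Ciocan-Fontanine, and
Kim \cite{bck}.  The idea of reading off a multiplication rule from the
summand of a hypergeometric solution is taken from Tarasov and
Varchenko \cite{tv}, and that of twisting by Gamma functions from
Coates and Givental \cite{cg}.  The kernel that we insert comes from
the quantum Cauchy identity \cite{km}.

Section~\ref{sec:schubert} introduces the varieties and the operators.
Section~\ref{sec:curves} gives a criterion for recognizing quantum
multiplication by divisors, and Section~\ref{sec:series} constructs the
series to which it will be applied.  The formula is stated and proved
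in Section~\ref{sec:quantum}.

\section{Schubert varieties and divided differences}
\label{sec:schubert}

Let $E=\C^n$ have basis $v_1,\dots,v_n$, and let $F_p$ be the span of
$v_1,\dots,v_p$.  Fix $0=a_0<a_1<\dots<a_m<a_{m+1}=n$ and put
$n_k=a_k-a_{k-1}$.  Let $Y=\Fl(a;E)$ be the variety of flags
$V_1\subset\dots\subset V_m\subset E$ with $\dim V_k=a_k$.  The
diagonal torus $T$ acts on $v_p$ with weight $-t_p$.  We choose Chern
roots $x_1,\dots,x_n$ such that $x_1,\dots,x_{a_k}$ are the roots of
$V_k^*$.  The class $c_k=x_1+\dots+x_{a_k}$ differs from the $k$th
Schubert divisor class by an equivariant constant.

We will work with bundles on $Y$ of the form
\[ \cE=\bigoplus_{k=1}^m \big((E/V_k)\otimes M_k\big)\oplus
   \big(V_k^*\otimes M'_k\big)\,, \]
where $M_k$ and $M'_k$ are torus representations of dimensions $\mu_k$
and $\nu_k$.  Define $G_k(\zeta)=\prod(\tau-\zeta)$, with product over
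the weights $\tau$ of $M_k$, and $H_k(\zeta)=\prod(\zeta+\tau)$, with
product over the weights of $M'_k$.  We also put
\[ P_k=G_kH_k\,,\qquad e_k=n_k+n_{k+1}-\mu_k-\nu_k\,,\qquad
   \epsilon_k=\begin{cases}(-1)^{\mu_k}&\text{if $e_k=0$,}\\
   0&\text{otherwise.}\end{cases} \]

Let $0=g_0\leq g_1\leq\dots\leq g_m$ and $h_1\leq\dots\leq h_m\leq
h_{m+1}=n$ be integers with $g_k<a_k<h_k$ for $1\leq k\leq m$.  We call
these sequences {\em separated\/} if $g_c=\dots=g_m$ and
$h_1=\dots=h_c$ for some $1\leq c\leq m$.  In this case we set
\[ X=X(g,h)=\{V_\bullet\in Y\mid F_{g_k}\subset V_k\subset F_{h_k}
   \text{ for all $k$}\}\,. \]
The bundle {\em associated\/} to $X$ is given by
$M_k=(F_{g_k}/F_{g_{k-1}})^*$ and $M'_k=F_{h_{k+1}}/F_{h_k}$, so that
\[ G_k(\zeta)=\prod_{g_{k-1}<p\leq g_k}(t_p-\zeta)\,,\qquad
   H_k(\zeta)=\prod_{h_k<p\leq h_{k+1}}(\zeta-t_p)\,. \]

\begin{lemma}\label{lemma:zero}
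  The variety $X'=\{V_\bullet\mid F_{g_k}\subset V_k\text{ for all
  $k$}\}$ is smooth and is the zero scheme of a regular invariant
  section of $\bigoplus_k(E/V_k)\otimes M_k$.  The variety $X$ is a
  smooth Schubert variety and is the zero scheme in $X'$ of a regular
  invariant section of $\bigoplus_{k\geq c}(V_k/F_{g_c})^*\otimes
  M'_k$.  The class $-K_X$ is nef if and only if all $e_k\geq0$, and
  ample if and only if all $e_k>0$.
\end{lemma}
\begin{proof}
  The vectors $v_p$ with $p\leq g_m$ define the first section.  By
  choosing $V_m,V_{m-1},\dots,V_1$ in turn, we see that its zero scheme
  is a tower of Grassmann bundles of codimension $\sum
  g_kn_{k+1}=\sum\mu_k(n-a_k)$, which is the rank of the bundle.  The
  variety $X'$ is also such a tower over the variety of flags
  $(V_k/F_{g_c})_{k\geq c}$ in $E/F_{g_c}$, and the dual argument in
  this flag variety gives the second section.  Thus $X$ is smooth,
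  irreducible, and stable under a Borel subgroup.  Adjunction gives
  $-K_X=\sum e_kc_k$.  Each $c_k$ is nef, their sum is ample, and $X$
  contains the Schubert curves dual to the $c_k$ because $g_k<a_k<h_k$.
\end{proof}

From now on we assume that $e_k\geq0$ for all $k$.  Unless a Schubert
variety is mentioned, we enlarge $T$ so that the weights of all $M_k$
and $M'_k$ are new independent variables.  Let $\Bbbk$ be the fraction
field of $H_T^*(\text{point})$.

By a {\em partition\/} we mean a decomposition $A=(A_1,\dots,A_{m+1})$
of $\{t_1,\dots,t_n\}$ into possibly empty blocks.  The fixed points of
$Y$ are the partitions with $|A_k|=n_k$ for all $k$.  Localization
identifies $\cF=H_T^*(Y)\otimes\Bbbk$ with the space of $\Bbbk$-valued
functions on the fixed points.  Given any partition $A$ we write
$\chi_k(\zeta)=\prod_{x\in A_k}(\zeta-x)$, and we let $A[x,l]$ be the
result of moving $x$ to block $l$.  For $1\leq k\leq m$ define
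operators on functions of arbitrary partitions by
\[ (R_kf)(A)=\sum_{x\in A_k}\frac{G_k(x)}{\chi_k'(x)}\,f(A[x,k+1])\,,
   \qquad
   (L_kf)(A)=\sum_{x\in A_{k+1}}\frac{H_k(x)}{\chi_{k+1}'(x)}\,
   f(A[x,k])\,. \]
These are divided differences, so they preserve polynomials that are
symmetric in each block.  For $1\leq i<j\leq m+1$ we set
\begin{equation}\label{eq:theta}
  \Theta_{ij}=(-1)^{a_{j-1}-a_{i-1}-1}\,
  R_iR_{i+1}\cdots R_{j-1}\,L_{j-1}\cdots L_{i+1}L_i\,.
\end{equation}
This is an operator on $H_T^*(Y)$ of degree $1-(e_i+\dots+e_{j-1})$.
Its right half takes values in the cohomology of the flag variety in
which $a_i,\dots,a_{j-1}$ are lowered by one, the variety of kernels
used in \cite{buch}.

Let $\omega_k(A)$ be the coefficient of $\zeta^{-1}$ in the expansion
of $P_k/(\chi_k\chi_{k+1})$ at infinity.  If $|A_k|+|A_{k+1}|$ exceeds
$n_k+n_{k+1}$ by one then $\omega_k(A)=\epsilon_k$, and if it does so
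by two then $\omega_k(A)=0$.  Relations like the following are familiar
from cohomological Hall algebras \cite{ks}.

\begin{lemma}\label{lemma:relations}
  We have $R_kL_k+L_kR_k=\omega_k$, and $R_kL_l=\pm L_lR_k$ for $k\neq
  l$.  Moreover, $(R_k\cdots R_l)^2=(L_l\cdots L_k)^2=0$ for $k\leq l$.
\end{lemma}
\begin{proof}
  In $R_kL_k$ the term that exchanges $x\in A_k$ with $y\in A_{k+1}$
  has coefficient $G_k(x)H_k(y)/(\chi_k'(x)\chi_{k+1}'(y)(y-x))$, and
  in $L_kR_k$ it has the opposite coefficient.  The other terms move an
  element and move it back, and their coefficients are the residues of
  $P_k/(\chi_k\chi_{k+1})$.  This proves the first identity.  The
  operators $R_k$ and $L_{k-1}$ both remove an element from block $k$.
  Removing first $x$ and then $y$ gives the factor
  $(y-x)/(\chi_k'(x)\chi_k'(y))$, so they anticommute.  For the same
  reason $R_k^2=L_k^2=0$.  If $l\neq k-1,k$, then neither of $R_k$ and
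  $L_l$ changes the block from which the other removes an element, so
  they commute.

  Next we expand $(R_kR_{k+1}R_kf)(A)$.  Let $x$ and $y$ be the
  elements removed from $A_k$, in this order, and let $u$ be the
  element moved to block $k+2$.  With
  $\psi(\zeta)=\chi_{k+1}(\zeta)(\zeta-x)(\zeta-y)$, the coefficient of
  this term is
  \[ \frac{G_k(x)G_k(y)}{\chi_k'(x)\chi_k'(y)}\cdot
     \frac{G_{k+1}(u)}{\psi'(u)}\cdot(y-x)(u-y)\,. \]
  We may let $u$ run through all of $A_{k+1}\cup\{x,y\}$, since $u=y$
  contributes zero.  Adding the term with $x$ and $y$ interchanged
  replaces $(y-x)(u-y)$ by $-(x-y)^2$, which is independent of $u$.
  Hence $R_kR_{k+1}R_k=R'R_{k+1}$ for some operator $R'$.  As $R_k$
  commutes with $R_{k+2},\dots,R_l$, we get $(R_k\cdots
  R_l)^2=R'(R_{k+1}\cdots R_l)^2$, which is zero by induction.
  Reversing the order of the blocks gives the result for the $L_k$.
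\end{proof}

An {\em excursion from $i$\/} is a nonempty walk with steps $\pm1$ that
starts and ends at $i$ and otherwise stays in $\{i+1,\dots,m+1\}$.  Its
{\em height\/} is its largest position.  Its {\em word\/} is obtained
by writing, from left to right, $R_k$ for each step $k\to k+1$ and
$L_k$ for each step $k+1\to k$.

\begin{lemma}\label{lemma:walk}
  Consider an excursion from $i$ of height $j$, with $l_k$ steps
  $k+1\to k$.  As an operator on $\cF$, its word equals
  $\prod_{k=i}^{j-1}\epsilon_k^{l_k-1}\cdot R_i\cdots
  R_{j-1}L_{j-1}\cdots L_i$, where $0^0=1$.
\end{lemma}
\begin{proof}
  If the excursion has no interior local minimum, there is nothing to
  prove.  Otherwise choose one whose position $b>i$ is as large as
  possible.  Around this minimum the word reads
  \[ (R_b\cdots R_p)(L_p\cdots L_b)(R_b\cdots R_{p'})
     (L_{p'}\cdots L_b)\,. \]
  Substitute $L_bR_b=\omega_b-R_bL_b$ in the middle.  When the word is
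  evaluated at a fixed point, $\omega_b$ is evaluated at partitions in
  which block $i$ has lost an element and block $b+1$ has gained one,
  all other sizes being unchanged.  The first term is therefore
  $\epsilon_b$ times the word of a shorter excursion of the same
  height.  By induction it is enough to show that the second term is
  zero.

  In this term we move $R_b$ to the left past $L_p\cdots L_{b+1}$, and
  $L_b$ to the right past $R_{b+1}\cdots R_{p'}$.  We then repeat the
  substitution and the moves for $k=b+1,\dots,\min(p,p')$.  At stage
  $k$ the letters $R_b,\dots,R_{k-1}$ have already been moved to the
  left.  So $\omega_k$ is evaluated at partitions in which blocks $k$
  and $k+1$ have each gained an element, and it vanishes.  We end up
  with
  \[ \pm(R_b\cdots R_p)(R_b\cdots R_{p'})(L_p\cdots L_b)
     (L_{p'}\cdots L_b)\,. \]
  This contains $(R_b\cdots R_p)^2$ if $p\leq p'$ and $(L_{p'}\cdots
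  L_b)^2$ if $p\geq p'$, so it is zero by Lemma~\ref{lemma:relations}.
\end{proof}

\section{Rational curves and twisted invariants}
\label{sec:curves}

For a multidegree $d=(d_1,\dots,d_m)$ we write $q^d=\prod q_k^{d_k}$,
and we abbreviate $q_{ij}=q_iq_{i+1}\cdots q_{j-1}$.  Since $\cE$ is
globally generated, there is a vector bundle $\cE_d$ on
$\Mb_{0,s}(Y,d)$ whose fiber over a stable map $f:C\to Y$ is
$H^0(C,f^*\cE(-p_1))$, where $p_1$ is the first marked point.  The {\em
twisted quantum product\/} on $H_T^*(Y)[[q]]$ is defined, with $s=3$, by
\[ \gamma*\gamma'=\sum_d q^d\,\mathrm{ev}_{1*}\big(\Eu(\cE_d)\,
   \mathrm{ev}_2^*\gamma\;\mathrm{ev}_3^*\gamma'\big)\,, \]
where $\Eu$ is the equivariant Euler class and coefficients are
rational.  It has unit $1$, and each multiplication operator is
self-adjoint for the pairing
$(\gamma,\gamma')=\int_Y\Eu(\cE)\gamma\gamma'$; see \cite{givental,cg}.

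\begin{prop}\label{prop:restrict}
  If $\cE$ is associated to $X=X(g,h)$, then restriction is a
  surjective ring homomorphism from $(H_T^*(Y)[[q]],*)$ to the
  equivariant quantum cohomology of $X$.
\end{prop}
\begin{proof}
  Restriction is surjective because $X$ is a union of Schubert cells.
  If a smooth subvariety is cut out by a regular section of a globally
  generated bundle, then its genus zero virtual classes are obtained
  from those of the ambient variety by multiplying with the Euler class
  of the bundle of sections over the curves \cite{kkp}.  We apply this
  to both inclusions $X\subset X'\subset Y$ of Lemma~\ref{lemma:zero}.
  Replacing $(V_k/F_{g_c})^*$ by $V_k^*$ multiplies the resulting Euler
  class by the nonzero constant $\Eu(F_{g_c}^*\otimes E/F_{h_c})$, in
  every degree including zero.  It follows that
  $\int_X(\gamma*\gamma')\gamma''$ is the generating function for the
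  Gromov--Witten invariants of $X$ with insertions
  $\gamma,\gamma',\gamma''$, as required.
\end{proof}

For $\gamma\in\cF$ and a fixed point $U$ define, with $s=2$,
\[ S^\gamma_U=\gamma(U)+\sum_{d\neq0}q^d\,\mathrm{ev}_{1*}\Big(
   \frac{\Eu(\cE_d)\,\mathrm{ev}_2^*\gamma}{z-\psi_1}\Big)(U)
   \ \in\ \Bbbk(z)[[q]]\,. \]
On series indexed by $U$ we let $\nabla_r=c_r(U)+zq_r\,\partial/\partial
q_r$.  The quantum differential equation \cite{givental, cg} states that
$\nabla_rS_U^\gamma=S_U^{c_r*\gamma}$.

Let $x\in U_i$ and $x'\in U_j$ with $i<j$, and let $U'$ be the result
of exchanging $x$ and $x'$.  Then $U$ and $U'$ are joined by an
invariant curve whose degree is recorded by $q_{ij}$.  Given an integer
$N\geq1$ we set $z_0=(x'-x)/N$ and
\begin{equation}\label{eq:edge}
  C^\cE(U,U',N)=C(U,U',N)\prod_{k=i}^{j-1}\prod_{l=0}^{N-1}
  G_k(x+lz_0)\,H_k(x+(l+1)z_0)\,.
\end{equation}
Here $C(U,U',N)\in\Bbbk$ is the contribution of the $N$-fold cover of
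this curve to Givental's recursion for $Y$; its value will not matter.
A family of series $f_U\in\Bbbk(z)[[q]]$ is called {\em
$\cE$-recursive\/} if all poles of the coefficients of $f_U$, other than
$0$ and $\infty$, are simple and located at such points $z_0$, with
\[ \Res_{z=z_0}f_U=q_{ij}^N\,C^\cE(U,U',N)\,f_{U'}|_{z=z_0}\,. \]
Notice that $f_{U'}$ is then regular at $z_0$.  The definition extends
to vector valued series.  Recursive families form a module over
$\Bbbk[z][[q]]$.  They are preserved by $\nabla_r$, because
$c_r(U')-c_r(U)$ is $Nz_0$ for $i\leq r<j$ and zero otherwise.

\begin{prop}\label{prop:recursion}
  For each $\gamma\in\cF$ the family $S^\gamma$ is $\cE$-recursive.
\end{prop}
\begin{proof}
  For $\cE=0$ this is Givental's recursion \cite{givental}; see also
  \cite[\S7.5]{cfk}.  We recall the argument in order to include the
  twist.  On a fixed locus where $p_1$ lies on a contracted component,
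  $\psi_1$ is nilpotent and the only pole is $z=0$.  On any other fixed
  locus with $f(p_1)=U$, the point $p_1$ lies on an $N$-fold cover
  $C_0$ of an invariant curve, and $\psi_1=z_0$.  The sum over all
  choices of the remaining curve $C'$, attached at a point $p'$ over
  $U'$, is the localization sum for $S_{U'}^\gamma$ at $z=z_0$.  The
  exact sequence
  \[ 0\to H^0(C',f^*\cE(-p'))\to H^0(C,f^*\cE(-p_1))\to
     H^0(C_0,f^*\cE(-p_1))\to0 \]
  shows that this remains true after twisting, with the Euler class of
  the last space as an extra factor.  This class is the product in
  \eqref{eq:edge}.
\end{proof}

Let $\mathbf 1_U\in\cF$ be the characteristic function of $U$.  We write
$*_Q$ for the twisted product with quantum parameters $Q_1,\dots,Q_m$.

\begin{prop}\label{prop:criterion}
  Let $\Phi\in\operatorname{End}(\cF)[[q]]$ have no constant term, and
  suppose that $\theta=\Phi(1)$ has the form $\theta_0+\sum\theta_kc_k$
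  with $\theta_k\in\Bbbk[[q]]$.  Suppose that $\kappa_U$ is an
  $\cE$-recursive family of $\cF$-valued series such that
  \[ \nabla_r\kappa_U=\Big(c_r+q_r\frac{\partial\Phi}{\partial q_r}\Big)
     \kappa_U \quad\text{for all $r$,}\qquad
     \kappa_U|_{q=0}=\frac{\Eu(T_UY)}{\Eu(\cE|_U)}\,\mathbf 1_U\,. \]
  Then $c_r*_Q{}=c_r+Q_r\,\partial(\Phi-\theta)/\partial Q_r$, where
  $Q_k=q_k\exp(\theta_k)$.
\end{prop}
\begin{proof}
  Put $\tilde\kappa_U=\exp(-\theta(U)/z)\,\kappa_U$.  Since
  $(\theta(U')-\theta(U))/z_0=N(\theta_i+\dots+\theta_{j-1})$, this
  family is recursive in the variables $Q$.  The differential equations
  say that $s=\prod q_k^{c_k(U)/z}\kappa_U$ satisfies $z\,ds=(\sum
  c_k\,d\log q_k+d\Phi)s$.  We have $\prod
  Q_k^{c_k(U)/z}\tilde\kappa_U=\exp(-\theta_0/z)s$, so
  $\tilde\kappa_U$ satisfies the same equations with $Q$ and
  $\Phi-\theta$ in place of $q$ and $\Phi$.  We may therefore assume
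  that $\theta=0$.

  By the divisor axiom we can write $c_r*{}=c_r+q_r\,\partial\Phi^\circ
  /\partial q_r$, where $\Phi^\circ$ has no constant term and
  $\Phi^\circ(1)=0$.  Define $\kappa^\circ_U$ by
  $(\kappa^\circ_U,\gamma)=S_U^\gamma$ for all $\gamma$.  By
  Proposition~\ref{prop:recursion} and self-adjointness, the pair
  $(\Phi^\circ,\kappa^\circ)$ satisfies the same hypotheses as
  $(\Phi,\kappa)$.  Let $d\neq0$ and assume that the two pairs agree in
  all smaller degrees.  Let $\Xi$ and $\Delta_U$ be the coefficients of
  $q^d$ in $\Phi-\Phi^\circ$ and $\kappa_U-\kappa_U^\circ$.  The
  recursion shows that $\Delta_U$ is regular for $z\neq0,\infty$.  For
  all $r$ and all fixed points $A$ we have
  \[ \big(c_r(U)-c_r(A)+d_rz\big)\,\Delta_U(A)=
     d_r\,\big(\Xi\,\kappa_U|_{q=0}\big)(A)\,, \]
  and the right side is independent of $z$.  If $A\neq U$, we choose
  $r$ with $c_r(U)\neq c_r(A)$.  Then $\Delta_U(A)=0$.  This is clear
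  if $d_r=0$, and if $d_r\neq0$ then $\Delta_U(A)$ would otherwise have
  a pole at a nonzero value of $z$.  Taking any $r$ with $d_r\neq0$, we
  deduce that $\Xi$ is diagonal.  Since $\Xi(1)=0$ we get $\Xi=0$, and
  then also $\Delta_U=0$.
\end{proof}

\section{Hypergeometric series}
\label{sec:series}

Introduce variables $y_{ki}$ for $1\leq k\leq m$ and $1\leq i\leq a_k$.
We call a function {\em symmetric\/} if it is symmetric in
$y_{k1},\dots,y_{ka_k}$ for each $k$.  Put
$E_k(\zeta)=\prod_i(\zeta-y_{ki})$, $E_0=1$, and
$E_{m+1}(\zeta)=\prod_p(\zeta-t_p)$.

Given a fixed point $U$, we list the elements of $U_1,U_2,\dots$ in turn
as $u_1,\dots,u_n$.  For an array $\delta=(\delta_{ki})$ of nonnegative
integers we set $d_k=\sum_i\delta_{ki}$, $\delta_{m+1,i}=0$, and
$y^\delta_{ki}=u_i+\delta_{ki}z$.  We use the notation
$\{v\}_N=\prod_{l\leq0}(v+lz)/\prod_{l\leq N}(v+lz)$, with common
factors cancelled, and define
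\[ J_\delta=\prod_{k=1}^m\Bigg((-1)^{(a_k-1)d_k}
   \prod_{i<j\leq a_k}\frac{y^\delta_{ki}-y^\delta_{kj}}{u_i-u_j}
   \prod_{i\leq a_k,\ j\leq a_{k+1}}
   \{u_i-u_j\}_{\delta_{ki}-\delta_{k+1,j}}\Bigg). \]
For a symmetric polynomial $f$ with coefficients in $\Bbbk[z]$ let
\[ I_U[f]=\sum_\delta q^dJ_\delta\,f(y^\delta)\,,\qquad
   \langle f\rangle_U=\sum_\delta q^dJ_\delta\,f(y^\delta)
   \prod_{k,i}\prod_{l=0}^{\delta_{ki}-1}P_k(u_i+lz)\,. \]
The first series is the case $\cE=0$ of the second.  In both of them,
multiplying $f$ by $\sum_iy_{ri}$ has the effect of applying
$\nabla_r$.  The formula for the $J$-function of $Y$ \cite{bck} (see
\cite{cfks, webb} for the equivariant version) states that
$I_U[1]=S^1_U$ for $\cE=0$.

Set $p_k=(-1)^{n_k}q_k$.  Suppose that $f$ is a polynomial that is
symmetric except in the single variable $y_{k1}$.  We let $f^{(i)}$ be
the result of interchanging $y_{k1}$ and $y_{ki}$, and we form the
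symmetric polynomial $[f]_k=\sum_if^{(i)}/E_k'(y_{ki})$.  We let $f^+$
be the result of replacing $y_{k1}$ by $y_{k1}+z$.

\begin{lemma}\label{lemma:shift}
  We have $\big\langle[E_{k+1}(y_{k1})f]_k\big\rangle_U+
  p_k\big\langle[P_k(y_{k1})E_{k-1}(y_{k1})f^+]_k\big\rangle_U=0$.
\end{lemma}
\begin{proof}
  Fix $i$, and let $W_\delta$ be the summand of $\langle1\rangle_U$
  divided by the value of $E_k'(y_{ki})$ at $y^\delta$.  This division
  cancels the Vandermonde factors that involve $y^\delta_{ki}$.  Let
  $\delta'$ be obtained by increasing $\delta_{ki}$ by one.  The
  identity $\{v\}_{N-1}=(v+Nz)\{v\}_N$ gives
  \[ W_{\delta'}\cdot E_{k+1}(y_{ki})\big|_{y^{\delta'}}=
     (-1)^{a_k-1+a_{k-1}}q_k\,W_\delta\cdot
     P_k(y_{ki})E_{k-1}(y_{ki})\big|_{y^\delta}\,. \]
  Multiply by $f^{(i)}(y^{\delta'})$ and sum over $\delta$ and $i$.
  The arrays $\delta'$ with $\delta'_{ki}=0$ are missing on the left,
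  but they contribute zero.  Indeed, if $\delta'_{k+1,i}>0$ then
  $J_{\delta'}=0$, and if $\delta'_{k+1,i}=0$ then $E_{k+1}(y_{ki})$
  vanishes at $y^{\delta'}$.
\end{proof}

For any partition $A$ we put $G(A)=\prod_k\prod_{x\in A_1\cup\dots\cup
A_k}G_k(x)$, and we define $H(A)$ in the same way.

\begin{prop}\label{prop:series}
  For every symmetric polynomial $f$, the family $\langle
  f\rangle_U/H(U)$ is $\cE$-recursive.
\end{prop}
\begin{proof}
  Assume first that $\cE=0$.  The ring $\cF$ is the ring of symmetric
  polynomials over $\Bbbk$ modulo the relations saying that $E_k$
  divides $E_{k+1}$ for each $k$.  These relations are the coefficients
  $[y_{k1}^lE_{k+1}(y_{k1})]_k$ of the negative powers of $\zeta$ in
  $E_{k+1}/E_k$.  Furthermore, $\cF$ is generated by $c_1,\dots,c_m$,
  as these separate the fixed points.  We can therefore write
  $f=f_0+\sum_k[E_{k+1}(y_{k1})f_k]_k$, where $f_0$ is a polynomial in
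  the sums $\sum_iy_{ri}$.  The family $I[f_0]$ is obtained from $I[1]$
  by applying the operators $\nabla_r$, so it is recursive by
  Proposition~\ref{prop:recursion}.  Lemma~\ref{lemma:shift} shows that
  $I[f]-I[f_0]=\sum q_kI[f'_k]$ for some symmetric polynomials $f'_k$.
  Induction on the order in $q$ now proves that $I[f]$ is recursive.

  For general $\cE$ we embed $\Bbbk$ in $\C$.  The nonzero finite poles
  of $J_\delta$ have the form $z_0=(t_{p'}-t_p)/N$, so it suffices to
  work near such a point.  In any given degree, the recursion for
  $I[f]$ at $z_0$ is a system of linear equations in finitely many
  Taylor coefficients of $f(y,z)$ at finitely many points.  A symmetric
  function that is holomorphic near these points shares these
  coefficients with some symmetric polynomial.  Hence the recursion at
  $z_0$ holds for such functions as well.  Now set
  \[ \Gamma_k(\zeta)=\prod_\rho(\pm z)^{(\zeta-\rho)/z}\,
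     \Gamma\Big(\frac{\zeta-\rho}{z}\Big)\,,\qquad
     \mathbf\Gamma(y)=\prod_{k,i}\Gamma_k(y_{ki})\,, \]
  where $\rho$ runs through the roots of $P_k$, the sign is negative
  for the roots of $G_k$, and logarithms are chosen near $\pm z_0$.
  Then $\Gamma_k(\zeta+z)=P_k(\zeta)\Gamma_k(\zeta)$.  Since the roots
  $\rho$ are independent of the $t_p$, the function $\mathbf\Gamma$ is
  holomorphic and nonzero at all relevant points.  Writing
  $\mathbf\Gamma(U)$ for its value at $y_{ki}=u_i$, we have $\langle
  f\rangle_U=I_U[f\mathbf\Gamma]/\mathbf\Gamma(U)$.  It follows that
  $\langle f\rangle_U/H(U)$ satisfies the recursion with coefficients
  \[ C(U,U',N)\,\frac{\mathbf\Gamma(U')H(U')}{\mathbf\Gamma(U)H(U)}
     \bigg|_{z=z_0}=C(U,U',N)\prod_{k=i}^{j-1}\frac{H_k(x')}{H_k(x)}
     \prod_{l=0}^{N-1}P_k(x+lz_0)\,. \]
  Since $x'=x+Nz_0$, this agrees with \eqref{eq:edge}.
\end{proof}

\section{Quantum cohomology of Schubert varieties}
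\label{sec:quantum}

Set $\pi_k=\epsilon_kp_k$.  Thus $\pi_k=(-1)^{n_k+\mu_k}q_k$ if $e_k=0$,
and $\pi_k=0$ if $e_k>0$.  For $i\leq j$ put
\[ Z_{ij}=1+\pi_i+\pi_i\pi_{i+1}+\dots+\pi_i\pi_{i+1}\cdots\pi_{j-1}\,,
\]
so that $Z_{ii}=1$, and for $i<j$ define
\[ \phi_{ij}=\begin{cases}
   q_{ij}/Z_{ij}&\text{if $e_i+\dots+e_{j-1}>0$,}\\[1mm]
   \pm\log(Z_{ij}/Z_{i,j-1})&\text{if $e_i+\dots+e_{j-1}=0$,}
   \end{cases} \]
where the sign is $q_{ij}/(\pi_i\cdots\pi_{j-1})$.  In both cases
$\phi_{ij}$ is a power series in $q_i,\dots,q_{j-1}$ that is divisible
by $q_{ij}$, and
\begin{equation}\label{eq:phi}
  q_i\frac{\partial\phi_{ij}}{\partial q_i}=
  \frac{q_{ij}}{Z_{i,j-1}Z_{ij}}\,.
\end{equation}
The classes $\Theta_{ij}(1)$ have degree at most one, so we can write
$\sum_{i<j}\phi_{ij}\Theta_{ij}(1)=\theta_0+\sum\theta_kc_k$, where
$\theta_0$ is a scalar series and $\theta_k\in\Q[[q]]$ for $k\geq1$.
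We set $Q_k=q_k\exp(\theta_k)$.

\begin{thm}\label{thm:monk}
  Let $X=X(g,h)$ be given by separated sequences, and assume that
  $-K_X$ is nef.  For $\gamma\in H_T^*(Y)$ and $1\leq r\leq m$, the
  identity
  \[ c_r*_Q\gamma=c_r\,\gamma+\sum_{i<j}
     Q_r\frac{\partial\phi_{ij}}{\partial Q_r}\,
     \big(\Theta_{ij}(\gamma)-\Theta_{ij}(1)\,\gamma\big) \]
  holds after restriction to the equivariant quantum cohomology of $X$.
  It also holds for the twisted product on $Y$, for every bundle $\cE$
  with all $e_k\geq0$.  In the following cases we have $Q=q$.
  \begin{enumerate}
  \item[(a)] If all $e_k>0$, that is, if $X$ is Fano, then each
    $\Theta_{ij}(1)$ is an integer and
    \[ c_r*\gamma=c_r\,\gamma+\sum_{i\leq r<j}q_{ij}\,
       \big(\Theta_{ij}(\gamma)-\Theta_{ij}(1)\,\gamma\big)\,. \]
  \item[(b)] If all $\nu_k=0$, that is, if $X$ is defined by the
    conditions $F_{g_k}\subset V_k$ alone, then
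    \[ c_r*\gamma=c_r\,\gamma+\sum_{i\leq r<j}
       q_r\frac{\partial\phi_{ij}}{\partial q_r}\,\Theta_{ij}(\gamma)\,.
    \]
  \end{enumerate}
\end{thm}
\begin{proof}
  In case (a) we have $\phi_{ij}=q_{ij}$, and $\Theta_{ij}(1)$ has
  degree at most zero.  In case (b) we have $\Theta_{ij}(1)=0$, because
  $\sum_{x}1/\chi_{i+1}'(x)=0$ when block $i+1$ has at least two
  elements.  So both cases follow from the general identity.  The two
  sides of this identity are polynomial in the equivariant parameters
  in each degree.  By Proposition~\ref{prop:restrict} it is therefore
  enough to treat the twisted product with independent weights.

  For an arbitrary partition $A$ and a fixed point $U$ define
  \[ K_A(y)=\prod_{k=1}^m\prod_{x\in A_{k+1}}E_k(x)\,,\qquad
     \kappa_U(A)=\frac{G(A)}{H(U)}\,\langle K_A\rangle_U\,. \]
  The family $\kappa_U$ is $\cE$-recursive by
  Proposition~\ref{prop:series}.  Suppose that $A$ is a fixed point.
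  The constant term of $\langle K_A\rangle_U$ vanishes unless $A_{k+1}$
  is disjoint from $U_1\cup\dots\cup U_k$ for all $k$.  This forces
  $A=U$, in which case the constant term is $(-1)^{\dim Y}\Eu(T_UY)$.
  We also have $\Eu(\cE|_U)=\prod_{k,p}G_k(t_p)\cdot H(U)/G(U)$.  Up to
  a nonzero factor independent of $U$, the restriction of $\kappa_U$ to
  the fixed points thus has the constant term required in
  Proposition~\ref{prop:criterion}.  It remains to establish the
  differential equations of that proposition for
  $\Phi=\sum\phi_{ij}\Theta_{ij}$.

  Let $A$ again be arbitrary, and for $1\leq k\leq m+1$ consider the
  function
  \[ f_k(\zeta)=\frac{E_k(\zeta)+p_{k-1}P_{k-1}(\zeta)E_{k-2}(\zeta)}
     {E_{k-1}(\zeta)\,\chi_k(\zeta)}\,, \]
  where $p_0=\pi_0=0$.  The sum of its finite residues is the
  coefficient $\rho_k$ of $\zeta^{-1}$ in its expansion at infinity.
  We multiply this equality by $K_A$ and apply
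  $\langle\,\cdot\,\rangle_U$.  The quotient $K_A/\chi_k(y_{k-1,1})$ is
  a polynomial that does not involve $y_{k-1,1}$.  By
  Lemma~\ref{lemma:shift}, the residues at the roots of $E_{k-1}$
  therefore contribute zero in total.  The residue of $f_kK_A$ at $x\in
  A_k$ is
  \[ \big(K_{A[x,k+1]}+p_{k-1}P_{k-1}(x)\,K_{A[x,k-1]}\big)/\chi_k'(x)\,,
  \]
  where the first term is absent for $k=m+1$ since $E_{m+1}(x)=0$.
  Multiplying by $G(A)/H(U)$ and setting $R_{m+1}=0$, we obtain
  \begin{equation}\label{eq:residue}
    \frac{G(A)}{H(U)}\,\langle\rho_kK_A\rangle_U=
    \big(R_k\kappa_U+p_{k-1}L_{k-1}\kappa_U\big)(A)\,.
  \end{equation}

  We need two cases of this equation, both of which use that
  $e_{k-1}\geq0$.  If $|A_k|=n_k+1$ then $\rho_k=1+\pi_{k-1}$, so at
  such partitions we have
  \begin{equation}\label{eq:step}
    \kappa_U=\frac{1}{1+\pi_{k-1}}\,
    \big(R_k+p_{k-1}L_{k-1}\big)\kappa_U\,.
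  \end{equation}
  Next let $A$ be a fixed point and $k\leq m$.  Put
  $D_k=(\nabla_k-c_k)-(\nabla_{k-1}-c_{k-1})$, where
  $\nabla_0=c_0=D_0=0$.  We have
  $E_k/(E_{k-1}\chi_k)=1-\eta_k\zeta^{-1}+\cdots$, where
  $\eta_k=\sum_iy_{ki}-\sum_iy_{k-1,i}-\sum_{x\in A_k}x$, and inserting
  $\eta_k$ has the effect of applying $D_k$.  We find that
  $\rho_k=-\eta_k+\pi_{k-1}\eta_{k-1}+p_{k-1}\omega_{k-1}(A)$.  So at
  fixed points we have
  \begin{equation}\label{eq:start}
    \big(-D_k+\pi_{k-1}D_{k-1}+p_{k-1}\omega_{k-1}\big)\kappa_U=
    \big(R_k+p_{k-1}L_{k-1}\big)\kapp_U\,.
  \end{equation}

  The right side of \eqref{eq:start} involves partitions in which block
  $k$ has lost an element and a neighboring block has gained one.  We
  substitute \eqref{eq:step} repeatedly, always for the block with the
  surplus element.  The surplus then performs a walk in
  $\{1,\dots,m+1\}$, which we stop when it returns to $k$.  This
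  process converges $q$-adically, because every step to the left
  carries a quantum parameter.  By induction on $r$ we conclude that
  $\nabla_r\kappa_U=B_r\kappa_U$ on the fixed points, for operators
  $B_r\in\operatorname{End}(\cF)[[q]]$ that depend on neither $z$ nor
  $U$.  Their constant terms are $c_r$.  The operators $\nabla_r$
  commute and the $\kappa_U$ form a basis, so
  \[ z\Big(q_r\frac{\partial B_s}{\partial q_r}-
     q_s\frac{\partial B_r}{\partial q_s}\Big)+[B_s,B_r]=0\,. \]
  The coefficient of $z$ must vanish.  Hence
  $B_r=c_r+q_r\,\partial\Phi/\partial q_r$ for a unique series $\Phi$
  without constant term.

  To find the terms of $\Phi$ in which the first variable that occurs
  is $q_i$, we set $q_1=\dots=q_{i-1}=0$.  Equation \eqref{eq:start}
  then becomes $(q_i\,\partial\Phi/\partial
  q_i)\kappa_U=-R_i\kappa_U$.  The substitution process expands
  $R_i\kappa_U$ as a sum over the excursions from $i$.  Every step
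  after the first has weight $1/(1+\pi_{k-1})$ if it goes from $k$ to
  $k+1$, and weight $p_{k-1}/(1+\pi_{k-1})$ if it goes from $k$ to
  $k-1$.  Lemma~\ref{lemma:walk} and \eqref{eq:theta} now give
  \[ q_i\frac{\partial\Phi}{\partial q_i}\Big|_{q_1=\dots=q_{i-1}=0}
     =\sum_{j>i}q_{ij}\,w_j\,\Theta_{ij}\,, \]
  where $w_j$ is the following power series, evaluated at our values of
  $\pi_k$.  Regard the $\pi_k$ as independent variables, and replace
  $p_k$ by $\pi_k$ in the weights.  Then $\pi_i\cdots\pi_{j-1}w_j$ is
  the total weight of the excursions of height $j$.

  We compute this weight as in the gambler's ruin problem.  Let $b_k$
  be the total weight of the walks that start at $k$, never exceed $j$,
  and stop on reaching $i$.  These series are determined by $b_i=1$,
  $b_{j+1}=0$, and
  \[ (1+\pi_{k-1})\,b_k=b_{k+1}+\pi_{k-1}b_{k-1}
     \qquad\text{for $i<k\leq j$.} \]
  The solution is $b_k=1-Z_{i,k-1}/Z_{ij}$ for $k>i$.  The excursions
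  of height at most $j$ thus have total weight $b_{i+1}=1-1/Z_{ij}$,
  and therefore $w_j=1/(Z_{i,j-1}Z_{ij})$.  Comparison with
  \eqref{eq:phi} shows that $\Phi=\sum\phi_{ij}\Theta_{ij}$.  The
  theorem now follows from Proposition~\ref{prop:criterion}.
\end{proof}

Varieties defined by the conditions $V_k\subset F_{h_k}$ alone are
reduced to case (b) by passing to dual flags.  Let us make case (b)
explicit for complete flags.  Here $-K_X$ is nef when all
$g_k-g_{k-1}\leq2$, and ample when all $g_k-g_{k-1}\leq1$.  Let
$\partial_k$ be the usual divided difference, which sends the Schubert
class $\sigma_w$ to $\sigma_{ws_k}$ if $w(k)>w(k+1)$ and to zero
otherwise, and put $\tilde\partial_k=G_k(x_k)\partial_k$.  In
\eqref{eq:theta} the operator $L_k$ becomes $\partial_k$, the operator
$R_k$ becomes $-\partial_{k-1}G_k(x_k)$ for $k>i$, and $R_i$ becomes
$G_i(x_i)$.  Hence
\[ \sigma_{s_r}*\sigma_w=\sigma_{s_r}\,\sigma_w+\sum_{i\leq r<j}
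   q_r\frac{\partial\phi_{ij}}{\partial q_r}\;
   \tilde\partial_i\,\tilde\partial_{i+1}\cdots\tilde\partial_{j-1}\,
   \partial_{j-2}\cdots\partial_i\;\sigma_w\,. \]
The classical Monk's formula expands the right side, with signs, in the
Schubert basis.  If all $g_k=0$, then the coefficient is $q_{ij}$ and
the operator is given by a reduced word for the transposition $t_{ij}$.
It sends $\sigma_w$ to $\sigma_{wt_{ij}}$ if
$\ell(wt_{ij})=\ell(w)-2(j-i)+1$ and to zero otherwise, and we recover
the theorem of \cite{fgp, buch}.  The variety of \cite{lsxy} is the
case $g=(0,\dots,0,1)$.  If $g_k-g_{k-1}=g_{k+1}-g_k=2$, then
$\phi_{k,k+2}=\log\big((1-q_k+q_kq_{k+1})/(1-q_k)\big)$.

We finish with the two examples announced in the introduction.  The
smooth Fano Schubert variety $\{V_1\subset F_2\subset V_3\}$ in the
variety of complete flags in $\C^4$ is not given by separated
sequences.  Its curves of degree $(1,0,1)$ lie in the surface
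$\{V_2=F_2\}\cong\P^1\times\P^1$, whose normal bundle is $\cO(-1,-1)$.
They form the linear system $|\cO(1,1)|=\P^3$.  The obstruction bundle
has fibers $H^1(C,\cO(-1,-1))$ and is isomorphic to
$H^2(\cO(-2,-2))\otimes\cO_{\P^3}(-1)$.  Two point conditions leave a
pencil, so $\langle c_1,c_1c_3,c_1c_3\rangle_{(1,0,1)}=-1$.  The
monomial $q_1q_3$ therefore occurs in a product with a divisor, and no
formula of the shape (a) can hold.

Finally let $X\subset\Fl(4,5;\C^7)$ be defined by $F_4\subset V_2$,
where $\dim V_2=5$.  This variety is given by separated sequences, but
$e_2=-1$.  Its curves of degree $(0,2)$ lie in the plane $\{V_1=F_4\}$,
whose normal bundle is $\cO(-1)^{\oplus4}$.  By
Grothendieck--Riemann--Roch, the line bundle on $\Mb_{0,0}(\P^2,2)$
with fibers $H^1(C,f^*\cO(-1))$ has class $-\frac12$ times the divisor
of conics tangent to a line.  Two conics pass through a general point
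and touch four general lines, so
\[ \langle c_2,c_2,c_2^2\rangle_{(0,2)}=2^2\cdot(-\tfrac12)^4\cdot2
   =\tfrac12\,. \]
All coefficients in (b) are integers, so this formula does not extend
beyond the nef range.

\end{document}
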